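\documentclass[11pt]{amsart}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\begin{document}

\title[A short proof of the sharp Liouville theorems]
{A short proof of the sharp Liouville theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\varphi>0$ and let $\sigma$ solve $\diver(\varphi^2\nabla\sigma)=0$, or $\sigma\diver(\varphi^2\nabla\sigma)\geq 0$, in $\mathbb{R}^N$. Villegas characterized the functions $\Psi$ for which the bound $\int_{B_R}(\varphi\sigma)^2\leq\Psi(R)$, $R\geq 1$, forces $\sigma$ to be constant. We give a short, self-contained proof of his characterization, both for general and for convex $\Psi$. It rests on a single function, the least nonincreasing majorant of $R/\Psi(R)$: the Liouville property holds if and only if this majorant is not integrable, and when it is integrable its primitive is a counterexample.
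\end{abstract}
\maketitle

\section{Introduction and main results}

A conjecture of De Giorgi \cite{DG} asserts that, for $N\leq 8$, a bounded solution of $-\Delta u=u-u^3$ in $\mathbb{R}^N$ with $\partial_{x_N}u>0$ is a function of one variable. Its proofs for $N=2$ by Ghoussoub and Gui \cite{GG} and for $N=3$ by Ambrosio and Cabr\'e \cite{AC} apply a linear Liouville theorem to $\varphi=\partial_{x_N}u$ and $\sigma=\partial_{x_i}u/\partial_{x_N}u$. That theorem goes back to Berestycki, Caffarelli and Nirenberg. We write $B_R=\{\vert x\vert<R\}$.

\begin{theorem}[\cite{BCN,AC}]\label{Lio}
Let $0<\varphi\in L^\infty_{loc}(\mathbb{R}^N)$, and let $\sigma\in H^1_{loc}(\mathbb{R}^N)$ be a distributional solution of
\begin{equation}\label{ine}
\sigma\diver(\varphi^2\nabla\sigma)\geq 0\quad\mbox{in }\mathbb{R}^N.
\end{equation}
If $\int_{B_R}(\varphi\sigma)^2=O(R^2)$ as $R\to\infty$, then $\sigma$ is constant.
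\end{theorem}

How much growth can be allowed here? Following Villegas \cite{V1}, we fix $N\geq 1$ and $0<\Psi\in C([1,\infty))$, and consider pairs $0<\varphi\in L^\infty_{loc}(\mathbb{R}^N)$, $\sigma\in H^1_{loc}(\mathbb{R}^N)$ such that
\begin{equation}\label{growth}
\int_{B_R}(\varphi\sigma)^2\,dx\leq\Psi(R)\quad\mbox{for all }R\geq 1.
\end{equation}

\medskip

{\bf Property (P).} The function $\Psi$ satisfies (P) if $\sigma$ is constant for every such pair that solves \eqref{ine} in the sense of distributions.

\medskip

{\bf Property (P').} The function $\Psi$ satisfies (P') if $\sigma$ is constant for every such pair that solves, in the sense of distributions,
\begin{equation}\label{equ}
\diver(\varphi^2\nabla\sigma)=0\quad\mbox{in }\mathbb{R}^N.
\end{equation}

\medskip

Alberti, Ambrosio and Cabr\'e \cite{AAC} asked which powers of $R$ satisfy (P'). Counterexamples in \cite{GG,B,M} restricted the possible exponents, and $2$ was shown to be optimal by Gazzola \cite{GA} for (P) and by Villegas \cite{V2} for (P'). In the positive direction, Moschini \cite{MO} obtained (P) for a class of functions that includes $CR^2(1+\log R)$.

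The complete answer was found by Villegas \cite[Theorems 1.2 and 1.3]{V1}. We prove both of his theorems by adding to them one more equivalent condition, expressed through
\begin{equation}\label{defm}
m(t):=\sup\left\{\frac{s}{\Psi(s)}\,:\ s\geq\max\{1,\vert t\vert\}\right\},\qquad t\in\mathbb{R}.
\end{equation}
This function is even, positive and nonincreasing in $\vert t\vert$. Since $s/\Psi(s)$ is bounded on bounded intervals, $m$ is either bounded or identically $+\infty$. In particular, the convergence of $\int_a^\infty m$ does not depend on $a$. Derivatives of monotone functions are taken almost everywhere, and $1/0=\infty$.

\begin{theorem}\label{general}
For every $N\geq 1$ and $0<\Psi\in C([1,\infty))$, these four statements are equivalent:
\begin{enumerate}
\item[i)] Property (P) holds for $\Psi$.
\item[ii)] Property (P') holds for $\Psi$.
\item[iii)] Every nondecreasing $h\in C([1,\infty))$ with $0\leq h\leq\Psi$ has $\displaystyle\int_1^\infty\frac{1}{h'}=\infty$.
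\item[iv)] $\displaystyle\int_1^\infty m=\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{convex}
Let $0<\Psi\in C^1([1,\infty))$ have $\Psi'>0$, and assume that $\Psi$ is convex on $[R_0,\infty)$ for some $R_0>1$. Then each of {\rm i)--iv)} is equivalent to
\begin{enumerate}
\item[iii')] $\displaystyle\int_1^\infty\frac{1}{\Psi'}=\infty$.
\end{enumerate}
\end{theorem}

Condition iv) shortens the argument in two places. In \cite{V1} the counterexample is built from a function $h$ violating iii), whose derivative has to be truncated and perturbed first. Here we just take $\sigma$ proportional to a primitive of $m$, and the growth bound follows from the monotonicity of $m$. Also, \cite{V1} derives Theorem \ref{convex} from a comparison inequality for convex functions, proved with two lemmas and an approximation by tangent lines. Here one tangent line inequality is enough.

Several ingredients are borrowed. For iii)$\Rightarrow$i) we use the radial cutoff of \cite{V1}, inserted in a classical identity. The ansatz $\sigma=g(x_N)$, $\varphi=H(x_1,\dots,x_{N-1})/\sqrt{g'(x_N)}$ with $g$ bounded is the one used for pure powers in \cite{V2}. The Cauchy--Schwarz estimate in iv)$\Rightarrow$iii) occurs in \cite{V1}, and comparisons between $\int r/h$ and $\int 1/h'$ are familiar from volume tests for parabolicity \cite{G,RS}. Our contribution is the use of $m$, which links these ingredients for an arbitrary $\Psi$. No result from these papers is needed in the proofs.

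\begin{remark}
If $\Psi$ is nondecreasing, convex or not, then iv) is equivalent to
\begin{equation}\label{karp}
\int_1^\infty\frac{r}{\Psi(r)}\,dr=\infty .
\end{equation}
Indeed, $m(r)\geq r/\Psi(r)$. Conversely, $s/\Psi(s)\leq 2\int_{s/2}^s 1/\Psi$ for $s\geq 2$, so $m(t)\leq 2\int_{t/2}^\infty 1/\Psi$ for $t\geq 2$, and Tonelli's theorem gives $\int_2^\infty m\leq 4\int_1^\infty r/\Psi(r)\,dr$.

For $\Psi(r)=r^2F(r)$ with $F$ nondecreasing, \eqref{karp} is the sufficient condition in Karp's Liouville theorem \cite[Theorem 2.2]{K}; see \cite[Appendix A]{CMR} for a weighted version. By Theorem \ref{general}, it is also necessary for (P'), in every dimension.
\end{remark}

\section{Proof of Theorem \ref{general}}

As usual, \eqref{ine} means that
\begin{equation}\label{weak}
\int_{\mathbb{R}^N}\varphi^2\,\nabla\sigma\cdot\nabla(\zeta\sigma)\leq 0
\end{equation}
for all $0\leq\zeta\in C_c^\infty(\mathbb{R}^N)$, and hence, by mollification, for all Lipschitz $\zeta\geq 0$ with compact support. A solution of \eqref{equ} satisfies \eqref{weak} with equality, so i)$\Rightarrow$ii). We prove ii)$\Rightarrow$iv)$\Rightarrow$iii)$\Rightarrow$i).

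\medskip

\noindent\textbf{Proof of ii)$\Rightarrow$iv).}
Suppose that iv) fails. Then $m$ is bounded and $M:=\int_0^\infty m<\infty$. Write $x=(x',x_N)$ and let $H(x')=e^{-\pi\vert x'\vert^2/2}$, so that $\int_{\mathbb{R}^{N-1}}H^2=1$ (take $H=1$ if $N=1$). Put
$$\sigma(x):=\frac{1}{M}\int_0^{x_N}m(t)\,dt,\qquad \varphi(x):=\frac{H(x')}{\sqrt{2m(x_N)}}.$$
Then $\sigma$ is Lipschitz and nonconstant, $\vert\sigma\vert\leq 1$, and $\varphi$ is positive and locally bounded. The field $\varphi^2\nabla\sigma=H(x')^2e_N/(2M)$ does not depend on $x_N$, so \eqref{equ} holds. For $R\geq 1$ we have $m\geq R/\Psi(R)$ on $[-R,R]$ by \eqref{defm}, and therefore
$$\int_{B_R}(\varphi\sigma)^2\leq\int_{-R}^R\frac{dt}{2m(t)}\leq\Psi(R).$$
Thus (P') fails.

\medskip

\noindent\textbf{Proof of iv)$\Rightarrow$iii).}
Suppose that $h$ is nondecreasing, $0\leq h\leq\Psi$ and $\int_1^\infty 1/h'<\infty$. For $s\geq 2$ we have $\int_{s/2}^s h'\leq h(s)-h(s/2)\leq\Psi(s)$, so by the Cauchy--Schwarz inequality
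$$\frac{s^2}{4}\leq\int_{s/2}^s h'\,\int_{s/2}^s\frac{1}{h'}\leq s\,\Psi(s)\int_{s/2}^\infty\frac{dr}{r\,h'(r)}.$$
Dividing by $s\Psi(s)$ and taking the supremum over $s\geq t$, we get $m(t)\leq 4\int_{t/2}^\infty dr/(rh'(r))$ for $t\geq 2$. By Tonelli's theorem,
$$\int_2^\infty m\leq 4\int_1^\infty\frac{2r-2}{r\,h'(r)}\,dr\leq 8\int_1^\infty\frac{1}{h'}<\infty .$$
Thus iv) fails.

\medskip

\noindent\textbf{Proof of iii)$\Rightarrow$i).}
Let $\varphi$ and $\sigma\not\equiv 0$ satisfy \eqref{ine} and \eqref{growth}. The function $V(r):=\int_{B_r}(\varphi\sigma)^2$ is nondecreasing, locally absolutely continuous and eventually positive. Since $V\leq\Psi$, it follows that $\inf\Psi>0$. Hence a small positive multiple of $h(r):=V(r)+1-1/r$ is admissible in iii). Together with $h'\geq r^{-2}$, this shows that
$$\rho(r):=\int_1^r\frac{1}{h'}$$
is locally Lipschitz and increases to $\infty$. Define $r_k$ by $\rho(r_k)=k$. Let $\eta$ be the Lipschitz function equal to $1$ in $B_{r_k}$, to $0$ outside $B_{r_{2k}}$, and to $2-\rho(\vert x\vert)/k$ in between. We use the identity
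$$\vert\nabla(\eta\sigma)\vert^2=\nabla\sigma\cdot\nabla(\eta^2\sigma)+\sigma^2\vert\nabla\eta\vert^2$$
and \eqref{weak} with $\zeta=\eta^2$. Since $V'\leq h'$, polar coordinates give
\begin{align*}
\int_{B_{r_k}}\varphi^2\vert\nabla\sigma\vert^2&\leq\int_{\mathbb{R}^N}\varphi^2\vert\nabla(\eta\sigma)\vert^2\leq\int_{\mathbb{R}^N}(\varphi\sigma)^2\vert\nabla\eta\vert^2\\
&=\frac{1}{k^2}\int_{r_k}^{r_{2k}}\frac{V'}{(h')^2}\leq\frac{1}{k^2}\int_{r_k}^{r_{2k}}\frac{1}{h'}=\frac{1}{k}.
\end{align*}
As $k\to\infty$ we have $r_k\to\infty$. So $\nabla\sigma=0$ almost everywhere, and $\sigma$ is constant. \qed

\section{Proof of Theorem \ref{convex}}

The choice $h=\Psi$ shows that iii)$\Rightarrow$iii'). By Theorem \ref{general}, it is enough to check that iii')$\Rightarrow$iv). For $t\geq R_0$, convexity gives $\Psi'(t)\geq\Psi'(R_0)>0$ and
$$\Psi(t)\leq\Psi(R_0)+(t-R_0)\Psi'(t)\leq C\,t\,\Psi'(t),\qquad C:=1+\frac{\Psi(R_0)}{\Psi'(R_0)}.$$
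Hence $m(t)\geq t/\Psi(t)\geq 1/(C\Psi'(t))$ for $t\geq R_0$. Since $1/\Psi'$ is bounded on $[1,R_0]$, iii') implies iv). \qed

\begin{thebibliography}{99}

\bibitem{AAC} G. Alberti, L. Ambrosio and X. Cabr\'e, \emph{On a long-standing conjecture of E. De Giorgi: symmetry in 3D for general nonlinearities and a local minimality property}, Acta Appl. Math. 65 (2001), 9--33.

\bibitem{AC} L. Ambrosio and X. Cabr\'e, \emph{Entire solutions of semilinear elliptic equations in $\mathbb{R}^3$ and a conjecture of De Giorgi}, J. Amer. Math. Soc. 13 (2000), 725--739.

\bibitem{B} M. T. Barlow, \emph{On the Liouville property for divergence form operators}, Canad. J. Math. 50 (1998), 487--496.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 69--94.

\bibitem{CMR} G. Catino, D. D. Monticelli and A. Roncoroni, \emph{Quasilinear Liouville equation on manifolds with nonnegative Ricci curvature}, arXiv:2606.14513.

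\bibitem{DG} E. De Giorgi, \emph{Convergence problems for functionals and operators}, Proc. Int. Meeting on Recent Methods in Nonlinear Analysis (Rome, 1978), Pitagora, Bologna, 1979, 131--188.

\bibitem{GA} F. Gazzola, \emph{The sharp exponent for a Liouville-type theorem for an elliptic inequality}, Rend. Istit. Mat. Univ. Trieste 34 (2002), 99--102.

\bibitem{GG} N. Ghoussoub and C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. 311 (1998), 481--491.

\bibitem{G} A. Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999), 135--249.

\bibitem{K} L. Karp, \emph{Subharmonic functions on real and complex manifolds}, Math. Z. 179 (1982), 535--554.

\bibitem{M} A. Moradifam, \emph{Sharp counterexamples related to the De Giorgi conjecture}, Proc. Amer. Math. Soc. 142 (2014), 199--203.

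\bibitem{MO} L. Moschini, \emph{New Liouville theorems for linear second order degenerate elliptic equations in divergence form}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 11--23.

\bibitem{RS} M. Rigoli and A. G. Setti, \emph{Liouville type theorems for $\varphi$-subharmonic functions}, Rev. Mat. Iberoam. 17 (2001), 471--520.

\bibitem{V1} S. Villegas, \emph{Sharp Liouville theorems}, arXiv:2003.09289.

\bibitem{V2} S. Villegas, \emph{A simple proof of the optimal power in Liouville theorems}, Publ. Mat. 66 (2022), 883--892.

\end{thebibliography}

\end{document}
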